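\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{teo}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Orthonormal wavelet bases and time-frequency localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all dilation matrices $A$ for which the generators of an orthonormal wavelet basis can
approach the Heisenberg bound simultaneously. This happens if and only if $|\det A|$ exceeds the
square of the spectral radius of $A$; for the dyadic dilation, if and only if the dimension is at
least three. On the line, every orthonormal wavelet basis has a generator with uncertainty constant
at least $3/2$, whatever the frequency centres. The bound $3/2$ also holds for periodic orthonormal
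wavelet bases, and uniformly stable bases of periodic wavelet spaces are never asymptotically
optimal. This answers a question of Prestin and Quak.
\end{abstract}

\section{Introduction}
\label{intr}

Wavelet bases owe much of their use to the fact that their elements are concentrated in time and in
frequency at once. This concentration is measured by an uncertainty constant (UC). On $\R^d$ it is the
Heisenberg UC (Definition \ref{Huc}), whose minimum $d/2$ is attained by Gaussians. For periodic
functions it is the Breitenberger UC \cite{B} (Definition \ref{uc}), whose infimum is $1/2$. We ask how
close to these values an orthonormal wavelet basis can be.

For two other types of bases the answer is known. Bourgain \cite{Bo} constructed orthonormal bases of
$L_2(\R)$, without any group structure, whose UCs are all as close to $1/2$ as we wish (see also
\cite{GM}). For an orthonormal Gabor basis the UC is infinite by the Balian--Low theorem. For wavelets on
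the line, Battle \cite{Bat} and Balan \cite{Bal} proved the bound $3/2$ provided that the frequency
centre is zero. This bound rests on the condition $\int\psi=0$, which gives nothing when the centre is
free, since a Gaussian modulated to a high frequency almost satisfies it. The least UC of an orthonormal
wavelet reported in \cite{LP} is $2.134$, and it is asked in \cite{L2} whether values arbitrarily
close to $3/2$ occur. B-spline wavelets do approach cosine-modulated Gaussians \cite{UAE}, but they are
not orthonormal.

In the periodic setting, Prestin and Quak \cite{PQ} asked whether the wavelet spaces $W_j$ can have
translation-invariant bases that are asymptotically optimal independently of the level $j$. Lebedeva and
Prestin \cite{LP} constructed Parseval frames whose scaling functions have UCs tending to $1/2$ and whose
wavelets have UCs tending to $3/2$. They conjectured that $3/2$ cannot be improved when the frequency
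centres vanish, and left the case of bases open. Lebedeva \cite{L1} proved the conjecture under additional
regularity assumptions. Multivariate frames of the same type are given in \cite{KLP}.

Our main result is Theorem \ref{main}. For a dilation matrix $A$ with spectral radius $\rho$, let
$\kappa(A)$ be the infimum, over all orthonormal wavelet bases with finitely many generators, of the
largest UC of a generator. Then
$$
\kappa(A)=\frac d2\quad\Longleftrightarrow\quad |\det A|>\rho^2 .
$$
For the dyadic dilation we obtain
$$
\kappa\geq\frac32\quad (d=1),\qquad \kappa\geq\sqrt2\quad (d=2),\qquad \kappa=\frac d2\quad (d\geq3).
$$
Thus Bourgain's theorem has a wavelet counterpart precisely from dimension three on. There the generators
can approximate any prescribed shape (Theorem \ref{shape}). For large scalar dilations they can be taken
from an ordinary multiresolution analysis (MRA) whose scaling function is almost optimal too
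(Theorem \ref{mra}). For periodic bases with mutually orthogonal wavelet spaces and lower Riesz bounds
$\beta_j$ we prove in Theorem \ref{per} that
$$
\limsup_{j\to\infty}UC(\psi_j)\geq\frac12+\liminf_{j\to\infty}\beta_j .
$$
So the question of \cite{PQ} has a negative answer for stable bases. For orthonormal bases the right-hand
side is $3/2$, and no condition on frequency centres or regularity is needed.

The lower bounds start by expanding the commutator of position and momentum in the basis, as in Battle's
proof of the Balian--Low theorem \cite{Bat0}. For wavelets this gives no contradiction, but an
antisymmetric flow between the levels. We estimate its cost by an averaging argument of mass-transport
type (compare \cite{BLPS}). The constructions borrow Bourgain's idea of distributing a badly localized
function among many well localized ones; the new point is to keep the wavelet structure.

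\section{Notations and auxiliary results}
\label{note}

In $L_2(\R^d)$ and in the space $L_2(0,1)$ of $1$-periodic functions we write $(f,g)=\int f\bar g$ and
$\|f\|^2=(f,f)$. Fourier transforms and coefficients are taken with the kernel
$\e^{-2\pi\ii x\cdot\xi}$. The product $x\cdot y=\sum_a x_ay_a$ involves no conjugation, and $|x|$ is the
Euclidean norm. For $p\geq0$, let $\Sigma_p$ be the Banach space with norm
$$
\|f\|_{\Sigma_p}:=\|(1+|x|)^pf\|+\|\nabla f\| .
$$
By $\mathcal R$ we denote the class of $C^1$ functions $f$ such that $f$ and $\nabla f$ decay faster than
any power of $|x|$.

\begin{df}
\label{Huc}
For $f\in\Sigma_1$ with $\|f\|=1$ put $c_f:=\int x|f|^2$, $\omega_f:=\int(-\ii\nabla f)\bar f$, and
$$
\Delta_f:=\|(x-c_f)f\|,\qquad \widehat\Delta_f:=\|(-\ii\nabla-\omega_f)f\| .
$$
\texttt{The Heisenberg UC} is $UC_H(f):=\Delta_f\widehat\Delta_f$. If $f\notin\Sigma_1$, then
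$UC_H(f):=\infty$.
\end{df}

\begin{teo}[see \cite{FS}]
\label{heis}
Let $f\in\Sigma_1$, $\|f\|=1$. For every unit vector $u\in\R^d$,
$$
\|u\cdot(x-c_f)f\|\;\|u\cdot(-\ii\nabla-\omega_f)f\|\geq1/2 .
$$
Hence $UC_H(f)\geq d/2$. Equality holds for the normalized Gaussian $\e^{-|x|^2}$.
\end{teo}

\texttt{A dilation matrix} is an integer $d\times d$ matrix $A$ whose eigenvalues all have modulus greater
than $1$. We write $m:=|\det A|$, denote the spectral radius of $A$ by $\rho$, and put
$Df:=m^{1/2}f(A\,\cdot)$, $T_yf:=f(\cdot-y)$. Note that $T_yD^j=D^jT_{A^jy}$. Let $\Gamma\subset\Z^d$ be a
lattice of full rank. A finite set $\Psi$ is \texttt{a set of $\Gamma$-generators} if the functions
$D^jT_t\psi$, $j\in\Z$, $t\in\Gamma$, $\psi\in\Psi$, form an orthonormal basis of $L_2(\R^d)$. When
$\Gamma=\Z^d$ we speak simply of \texttt{generators} of \texttt{an orthonormal wavelet basis}. In this case
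we write
$$
\Psi=\{\psi^1,\dots,\psi^L\},\qquad e_\lambda:=D^jT_k\psi^\ell,\qquad \lambda=(\ell,j,k),\qquad j(\lambda):=j .
$$

\begin{df}
\label{kap}
We put $\kappa(A):=\inf_\Psi\max_{\psi\in\Psi}UC_H(\psi)$, where $\Psi$ runs over all sets of generators,
of any finite cardinality.
\end{df}

\begin{teo}[\cite{Bow}]
\label{bow}
For every dilation matrix there is an MRA $(V_j)_{j\in\Z}$ with a scaling function
$\varphi\in\mathcal R$ whose integer shifts are orthonormal, and there are generators
$\theta^1,\dots,\theta^{m-1}\in\mathcal R$ whose integer shifts form a basis of $V_1\ominus V_0$.
\end{teo}
As for any integrable orthonormal scaling function, $|\int\varphi|=1$.

\begin{df}[\cite{B}]
\label{uc}
For $f\in L_2(0,1)$ with $\|f\|=1$ put $\tau(f):=\int_0^1\e^{2\pi\ii x}|f|^2$ and
$$
\mathrm{var_A}(f):=\frac1{4\pi^2}\Bigl(\frac1{|\tau(f)|^2}-1\Bigr),\qquad
\mathrm{var_F}(f):=\|f'\|^2-|(f',f)|^2 .
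$$
\texttt{The Breitenberger UC} is $UC(f):=\sqrt{\mathrm{var_A}(f)\,\mathrm{var_F}(f)}$. It is infinite if
$\tau(f)=0$ or $f'\notin L_2(0,1)$.
\end{df}

\begin{teo}[\cite{B,PQ}]
\label{brei}
We always have $UC(f)>1/2$. The UC of the normalized function
$\sum_k\e^{-k^2/n}\e^{2\pi\ii kx}$ tends to $1/2$ as $n\to\infty$.
\end{teo}

For $f_j\in L_2(0,1)$ let $f_{j,k}:=f_j(\cdot-2^{-j}k)$, $k=0,\dots,2^j-1$.

\begin{df}
\label{semi}
Functions $\varphi_0,\psi_0,\psi_1,\dots\in L_2(0,1)$ of norm one generate
\texttt{a semi-orthogonal periodic wavelet basis} if the $\psi_{j,k}$ form a basis of their span $W_j$ for
each $j$, and $L_2(0,1)$ is the orthogonal sum of $\mathrm{span}\{\varphi_0\}$, $W_0$, $W_1,\dots$
\texttt{The lower Riesz bound} $\beta_j\in(0,1]$ is the least eigenvalue of the Gram matrix of
$(\psi_{j,k})_k$.
\end{df}
The basis is orthonormal exactly when all $\beta_j$ equal $1$. No MRA is assumed.

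\section{Main results}
\label{res}

\begin{teo}
\label{main}
Let $A$ be a $d\times d$ dilation matrix.
\begin{enumerate}
\item[(a)] If $m>\rho^2$, then $\kappa(A)=d/2$.
\item[(b)] If $m\leq\rho^2$, then $\kappa(A)\geq d/2+1/14$.
\item[(c)] If $d=1$, then $\kappa(A)\geq3/2$. If $d=2$ and $A/\rho$ is orthogonal, then
$\kappa(A)\geq\sqrt2$.
\item[(d)] If $\{2^{j/2}\psi(2^j\cdot-k)\}_{j,k\in\Z}$ is an orthonormal basis of $L_2(\R)$, then
$$
UC_H(\psi)\geq5\sqrt{13}/12>3/2 .
$$
\end{enumerate}
\end{teo}

Since $m\leq\rho^d$, case (a) requires $d\geq3$. It is a consequence of the next theorem.

\begin{teo}
\label{shape}
Suppose $p\geq0$ and $m>\rho^{2p}$. For every $g\in\Sigma_p$ with $\|g\|=1$ and every $\varepsilon>0$
there is an orthonormal wavelet basis all of whose generators have the form
$$
\psi^\ell(x)=N^{d/2}g^\ell(Nx-y_\ell),\qquad \|g^\ell-g\|_{\Sigma_p}<\varepsilon,
$$
with some $N\in\N$ and $y_\ell\in\R^d$.
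\end{teo}

\begin{teo}
\label{mra}
Let $d\geq3$ and $\varepsilon>0$. There is a real function $\varphi$ with
$\widehat\varphi\in C_c^\infty(\R^d)$ and $UC_H(\varphi)<d/2+\varepsilon$ which, for every sufficiently
large integer $M$, is an orthonormal scaling function of an MRA with dilation $MI$. This MRA has $M^d-1$
real generators $\psi^t$ with $\widehat{\psi^t}\in C_c^\infty(\R^d)$ and $UC_H(\psi^t)<d/2+\varepsilon$.
\end{teo}

\begin{teo}
\label{per}
Every semi-orthogonal periodic wavelet basis satisfies
$$
\limsup_{j\to\infty}UC(\psi_j)\geq\frac12+\liminf_{j\to\infty}\beta_j .
$$
In particular, $\limsup_{j\to\infty}UC(\psi_j)\geq3/2$ for every orthonormal periodic wavelet basis.
\end{teo}

\begin{rem}
\label{cont}
On functions of norm one, $UC_H$ is continuous in the norm of $\Sigma_1$. It does not change under
translations, unitary scalar dilations and the Fourier transform.
\end{rem}

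\begin{rem}
\label{three}
The constant $3/2$ comes from the following identity. If $s,t>0$, $s\neq t$, and $u:=s/t+t/s$, then
\begin{equation}
\label{key}
\frac{(s^{-1}+t^{-1})(s^3+t^3)}{(s-t)^2}=\frac{(u+2)(u-1)}{u-2}=9+\frac{(u-4)^2}{u-2}\geq9 .
\end{equation}
\end{rem}

The proofs rely on four lemmas. In the first two, $\Psi\subset\Sigma_1$ is a set of generators.

\begin{lem}
\label{tail}
For every $f\in L_2(\R^d)$,
$$
\lim_{n\to\infty}\ \sup_{k\in\Z^d}\ \sum_{|j(\mu)|>n}|(T_kf,e_\mu)|^2=0 .
$$
\end{lem}

\noindent\textbf{Proof.}
Integer translations permute the basis elements of each level $j\geq0$. So the sum over $j(\mu)>n$ does
not depend on $k$ and tends to zero.

For the negative levels we may assume, by Bessel's inequality, that $f$ is supported in a cube $Q$. Put
$\Phi:=\sum_\ell\sum_{k\in\Z^d}|T_k\psi^\ell|^2$. The Sobolev inequality on unit cubes gives a $q>1$ such
that
$$
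\|\Phi\|_{L_q([0,1]^d)}\leq\sum_{\ell,k}\|\psi^\ell\|^2_{L_{2q}(k+[0,1]^d)}
\leq C\sum_\ell\bigl(\|\psi^\ell\|^2+\|\nabla\psi^\ell\|^2\bigr)<\infty .
$$
For $j<0$ the sets $A^j(Q+k)$ have bounded diameters and measure $m^j|Q|$. Since $\Phi$ is periodic, the
Cauchy--Schwarz and H\"older inequalities yield
$$
\sum_{j(\mu)=j}|(T_kf,e_\mu)|^2\leq\|f\|^2\int_{A^j(Q+k)}\Phi\leq Cm^{j(1-1/q)},
$$
with $C$ independent of $j$ and $k$. Now sum over $j<-n$. \hfill$\Box$

\medskip
Given $f^1,\dots,f^L\in L_2(\R^d)$, put $f_\lambda:=D^jT_kf^\ell$ for $\lambda=(\ell,j,k)$. We call
$F(\lambda,\mu)$ \texttt{an admissible kernel} if it is a finite sum of terms of the form
$$
m^{-j(\lambda)}\,\mathrm{Re}\bigl[(f_\lambda,e_\mu)\overline{(g_\lambda,e_\mu)}\bigr].
$$
For such a kernel let $F_\ell:=\sum_\mu F((\ell,0,0),\mu)$.

\begin{lem}
\label{transport}
If $F$ is admissible and $F(\lambda,\mu)+F(\mu,\lambda)\geq0$ for all $\lambda,\mu$, then
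$\sum_\ell F_\ell\geq0$.
\end{lem}

\noindent\textbf{Proof.}
Let $\Lambda_N:=\{\lambda:0\leq j(\lambda)<N\}$. The group $\Z^d$ acts freely on $\Lambda_N$ by
$(\ell,j,k)\mapsto(\ell,j,k+A^jt)$, with $m^j$ orbits for each pair $(\ell,j)$. The kernel $F$ is
invariant under the simultaneous action on both arguments. Let $\Lambda_N'$ contain one index from each
orbit, and put
$$
S_N:=\sum_{\lambda\in\Lambda_N'}\sum_{\mu\in\Lambda_N}F(\lambda,\mu).
$$
This absolutely convergent sum runs once over the orbits of $\Lambda_N\times\Lambda_N$. Interchanging
$\lambda$ and $\mu$ permutes these orbits, so $S_N\geq0$.

Let $\lambda=(\ell,j,k)$. By Parseval's identity, $m^j\sum_\mu F(\lambda,\mu)=F_\ell$. We have
$(f_\lambda,e_\mu)=(T_kf^\ell,D^{-j}e_\mu)$, so by Lemma \ref{tail} the contribution of the indices
$\mu\notin\Lambda_N$ to this sum tends to zero as $\min(j,N-j)\to\infty$, uniformly in $k$. It is also
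uniformly bounded. Hence $S_N/N\to\sum_\ell F_\ell$. \hfill$\Box$

\begin{lem}
\label{dense}
If $m>\rho^{2p}$, then finite linear combinations of the wavelets $D^jT_k\theta^\ell$ of
Theorem \ref{bow} are dense in $\Sigma_p$.
\end{lem}

\noindent\textbf{Proof.}
Let $Y$ be the closure of these combinations in $\Sigma_p$, let $\Pi_j$ be the orthogonal projection onto
$V_j$, and let $f\in\mathcal R$. On a fixed level the wavelet coefficients of $f$ decay rapidly, while
$\|D^jT_k\theta^\ell\|_{\Sigma_p}=O((1+|k|)^p)$. So $(\Pi_{j+1}-\Pi_j)f\in Y$. The norms $\|A^{-n}\|$,
$n\geq0$, are bounded, and therefore for every $K$
$$
|(f,D^{-n}T_k\varphi)|\leq C_Km^{-n/2}(1+|k|)^{-K},\qquad
\|D^{-n}T_k\varphi\|_{\Sigma_p}\leq C(1+\|A^n\|)^p(1+|k|)^p .
$$
Since $\|A^n\|^{1/n}\to\rho$, we get $\|\Pi_{-n}f\|_{\Sigma_p}\leq Cm^{-n/2}(1+\|A^n\|)^p\to0$.
Consequently $\mathcal R\cap V_j\subset Y$ for every $j$.

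In particular, $T_yD^i\varphi\in Y$ for all $y$ in the dense set $\bigcup_{j\geq i}A^{-j}\Z^d$.
Translation is strongly continuous in $\Sigma_p$, so this holds for all $y\in\R^d$. Hence, for
$h\in C_c^\infty$,
$$
\int\varphi(z)\,T_{A^{-i}z}h\,\mathrm dz=m^{i/2}\int h(y)\,T_yD^i\varphi\,\mathrm dy\in Y .
$$
As $i\to\infty$ the left-hand side tends to $h\int\varphi$ in $\Sigma_p$. Thus $C_c^\infty\subset Y$ and
$Y=\Sigma_p$. \hfill$\Box$

\medskip
For $\nu\in\N$ put $h(x):=\sin(2\pi\nu x)/(2\pi\nu)$. From $|\sin n\theta|\leq n|\sin\theta|$ we get
\begin{equation}
\label{h}
|h(x)|\leq\pi^{-1}|\sin\pi x|,\qquad h'(x)\geq1-2\nu^2\sin^2\pi x .
\end{equation}

\begin{lem}
\label{orth}
Suppose a semi-orthogonal periodic wavelet basis satisfies $\beta_j\geq\beta>0$ and $UC(\psi_j)\leq U$ for
$j\geq j_0\geq1$. Then for $j\geq j_0$ there are real numbers $c_j$, $\omega_j$, $s_j>0$ and functions
$e_j$, whose shifts $e_{j,k}$ form an orthonormal basis of $W_j$, such that
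\begin{gather}
s_j\leq C2^{-j},\qquad \|\sin\pi(x-c_j)\,e_j\|\leq Cs_j,\qquad \|e_j'-\ii\omega_je_j\|\leq C/s_j,
\label{size}\\
\sum_{j\geq j_0}2^js_j=\infty, \label{div}
\end{gather}
where $C$ depends only on $U$ and $\beta$. Moreover, for every fixed $\nu$,
\begin{equation}
\label{defect}
\limsup_{j\to\infty}\ \mathrm{dist}^2\bigl(s_j^{-1}h(\cdot-c_j)e_j+s_je_j',\,W_j\bigr)\leq\frac{2U-1}\beta .
\end{equation}
\end{lem}

\noindent\textbf{Proof.}
Fix $j$ and omit this index. Define $c$ by $\tau(\psi)=|\tau(\psi)|\e^{2\pi\ii c}$, and put
$$
\omega:=(-\ii\psi',\psi),\qquad \sigma:=\pi^{-1}\|\sin\pi(x-c)\psi\|,\qquad
\widehat\sigma:=\|\psi'-\ii\omega\psi\|,\qquad s:=(\sigma/\widehat\sigma)^{1/2}.
$$
Then $\sigma^2=(1-|\tau(\psi)|)/(2\pi^2)\leq\mathrm{var_A}(\psi)$ and
$\widehat\sigma^2=\mathrm{var_F}(\psi)$. Hence
$$
\sigma^2/s^2=s^2\widehat\sigma^2=\sigma\widehat\sigma\leq U .
$$
While we work on a single level, we may translate and assume $c=0$.

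For $r\in\Z$ let $v_r:=2^{j/2}(\widehat\psi(r+2^jn))_{n\in\Z}\in\ell_2$. The numbers $|v_r|^2$ are the
eigenvalues of the Gram matrix, so $|v_r|^2\geq\beta$. At least half of the residue classes modulo $2^j$
lie at distance at least $2^{j-2}$ from $\omega/2\pi$. Therefore $\widehat\sigma\geq2^j/C$, and
$s\leq C2^{-j}$. By Parseval's identity, for $\nu\in\N$,
\begin{equation}
\label{fib}
2^{-j}\sum_{r=0}^{2^j-1}|v_{r+\nu}-v_r|^2=\sum_k|\widehat\psi(k+\nu)-\widehat\psi(k)|^2
=\|2\sin(\pi\nu x)\psi\|^2\leq(2\pi\nu\sigma)^2 .
\end{equation}
Let $\Theta$ be the Fourier multiplier with the $2^j$-periodic symbol
$\vartheta(k):=1/|v_k|\leq\beta^{-1/2}$, and put $e:=\Theta\psi$. The shifts of $e$ form an orthonormal
basis of $W_j$, and $\|e'-\ii\omega e\|\leq\beta^{-1/2}\widehat\sigma$. Apply the two identities in
(\ref{fib}), with $\nu=1$, to both $e$ and $\psi$. Since
$\bigl|v/|v|-w/|w|\bigr|^2\leq|v-w|^2/(|v||w|)$, we obtain $\|\sin(\pi x)e\|\leq\pi\beta^{-1/2}\sigma$.
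This proves (\ref{size}).

The Cauchy--Schwarz inequality with the weight $1+s^{-2}\sin^2\pi x$ gives
$|\widehat{e_j}(k)|^2\leq\|e_j\|_{L_1}^2\leq Cs_j$. Expanding $\e^{2\pi\ii kx}$, we get
$\sum_{j\geq j_0}2^j|\widehat{e_j}(k)|^2\to1$ as $k\to\infty$, because the remaining levels span a
finite-dimensional space. If the series (\ref{div}) converged, this limit would be $0$ by dominated
convergence. So (\ref{div}) holds.

Finally, write
$$
s^{-1}he+s(e'-\ii\omega e)=\Theta\bigl(s^{-1}h\psi+s(\psi'-\ii\omega\psi)\bigr)
+s^{-1}\bigl(h\Theta\psi-\Theta(h\psi)\bigr).
$$
By (\ref{h}) and integration by parts,
$$
\|s^{-1}h\psi+s(\psi'-\ii\omega\psi)\|^2\leq2U-\int h'|\psi|^2\leq2U-1+2\pi^2\nu^2\sigma^2 .
$$
The Fourier coefficients of $h\Theta\psi-\Theta(h\psi)$ are
$$
\frac1{4\pi\ii\nu}\sum_{\pm}\pm\bigl(\vartheta(k\mp\nu)-\vartheta(k)\bigr)\widehat\psi(k\mp\nu).
$$
If we replace $\widehat\psi(k\mp\nu)$ by $\widehat\psi(k)$ here, we get an element of $W_j$. By
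(\ref{fib}), $|\vartheta(k\mp\nu)-\vartheta(k)|\leq\beta^{-1}2^{j/2}\,2\pi\nu\sigma$, and the replacement
changes the function by $O(2^{j/2}\sigma^2)=o(s)$ in norm. Since $\|\Theta\|^2\leq1/\beta$ and $e\in W_j$,
(\ref{defect}) follows. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{shape}.}
All lattices below satisfy $A\Gamma\subset\Gamma$. We modify a set $\Psi$ of $\Gamma$-generators by three
operations.
\begin{enumerate}
\item[(i)] Replace $\Psi$ by another orthonormal basis of its linear span.
\item[(ii)] Pass to a sublattice $\Gamma'$, replacing each $\psi$ by the functions $T_t\psi$, where $t$
runs over representatives of $\Gamma/\Gamma'$.
\item[(iii)] If $\Gamma'=A^n\Gamma$ in (ii), replace some of the $\psi$ by the single function
$D^{-n}\psi$ instead.
\end{enumerate}
Each operation produces a set of generators for the new lattice. Indeed, (i) is a unitary change inside
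mutually orthogonal finite blocks of the basis. Operations (ii) and (iii) only relabel the basis, since
$D^jT_{A^nt}D^{-n}=D^{j-n}T_t$.

1. We first make $g$ one of the generators. By Lemma \ref{dense} we may assume that $g$ is a linear
combination of finitely many wavelets $D^jT_k\theta^\ell$, $(\ell,j,k)\in\mathcal F$, with $|j|\leq K$.
Translating $g$ by $y\in A^K\Z^d$ replaces each $k$ by $k+A^jy$. The matrix $A^j-A^{j'}$ is invertible
for $j\neq j'$. So, after a suitable translation, distinct pairs $(j,k)$ occurring in $\mathcal F$ have
distinct $k$. Choose $N_0$ such that these $k$ are pairwise incongruent modulo $N_0$, and put
$\Gamma:=N_0A^K\Z^d$.

The dilates of the $\Gamma$-translates of $D^jT_k\theta^\ell$ are the functions $D^iT_{k'}\theta^\ell$
with $i\in\Z$ and $k'\in k+A^j\Gamma$. For fixed $\ell$ and $(\ell,j,k)\in\mathcal F$ the cosets
$k+A^j\Gamma\subset k+N_0\Z^d$ are disjoint, and each is a union of cosets of $A^K\Gamma$. For each
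$\ell$ and each remaining coset of $A^K\Gamma$ in $\Z^d$, choose $k$ in that coset and add the function
$D^KT_k\theta^\ell$. We get a set of $\Gamma$-generators containing the wavelets indexed by $\mathcal F$.
By (i), there is a set of $\Gamma$-generators in $\mathcal R$ that contains $g$.

2. Apply (ii) with $\Gamma'=(m-1)\Gamma$. The number of generators that do not come from $g$ becomes a
multiple of $m-1$, say $b=(m-1)c$. Next apply (iii) with a large power of $A$, translating the copies of
$g$ and dilating the others. Denoting the new lattice again by $\Gamma$, we obtain $\Gamma$-generators
$$
h_1,\dots,h_q,\ f_1,\dots,f_b\in\mathcal R,\qquad q\geq c,
$$
where every $h_r$ is a translate of $g$. These data are now fixed, and the constants below do not depend
on the parameter $n$.

3. We now absorb the $f_i$. Let $\Omega_n:=\Gamma\cap A^n\mathcal P$, where $\mathcal P$ is a half-open
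fundamental parallelepiped of $\Gamma$. This is a set of $m^n$ representatives of $\Gamma/A^n\Gamma$. By
(iii), the functions $T_th_r$, $t\in\Omega_n$, and $D^{-n}f_i$ are $A^n\Gamma$-generators. Put
$$
u_r:=m^{-n/2}\sum_{t\in\Omega_n}T_th_r,\qquad r=1,\dots,c,
$$
and let $H$ be the orthogonal complement of $u_1,\dots,u_c$ in the span of all the $T_th_r$. By (i), we
may take as generators an orthonormal basis of $H$, the $u_r$, and the $D^{-n}f_i$.

Pass to $A^{n+1}\Gamma$ by (iii), translating the basis of $H$ by the $m$ vectors $z\in A^n\Omega_1$ and
dilating the other generators. The dilated generators $D^{-1}u_r$ and $D^{-n-1}f_i$ are $c+b=mc$ in
number. So we can label them as $w_{z,r}$, $z\in A^n\Omega_1$, $r=1,\dots,c$. For $z\in A^n\Omega_1$ and
$t\in\Omega_n$ define
\begin{equation}
\label{new}
\psi_{z,t,r}:=
\begin{cases}
T_z\bigl(T_th_r-m^{-n/2}u_r\bigr)+m^{-n/2}w_{z,r}, & 1\leq r\leq c,\\
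T_{z+t}h_r, & c<r\leq q .
\end{cases}
\end{equation}
The functions $T_th_r-m^{-n/2}u_r$, $r\leq c$, and $T_th_r$, $r>c$, lie in $H$. The spaces $T_zH$ and the
vectors $w_{z,r}$ are mutually orthogonal. Hence the functions (\ref{new}) with different $(z,r)$ are
orthogonal, and for $r\leq c$
$$
(\psi_{z,t,r},\psi_{z,t',r})=(\delta_{tt'}-m^{-n})+m^{-n}=\delta_{tt'} .
$$
Their number $m^{n+1}q$ equals the dimension $m(m^nq-c)+mc$ of the span of the current generators. By (i),
they are $A^{n+1}\Gamma$-generators.

4. Put $R:=1+\|A^n\|$ and $[f]:=\|(R+|x|)^pf\|+\|\nabla f\|$, so that $\|f\|_{\Sigma_p}\leq[f]$. All
translations in (\ref{new}) have length $O(R)$. Such translations, and also $D^{-1}$, change $[\,\cdot\,]$
by at most a constant factor. A change of variables gives $[D^{-n}f_i]\leq CR^p$. For a bounded rapidly
decaying $f$,
$$
\Bigl\|\sum_{t\in\Omega_n}T_t|f|\Bigr\|^2\leq m^n\|f\|_{L_1}\sup_x\sum_{t\in\Gamma}|f(x-t)|\leq Cm^n .
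$$
Apply this to $(1+|x|)^ph_r$ and to $\nabla h_r$, and use $R+|x|\leq CR(1+|x-t|)$ for $t\in\Omega_n$. We
get $[u_r]\leq CR^p$, and hence $[w_{z,r}]\leq CR^p$. Thus each function (\ref{new}) is a translate of
some $g^\ell$ with
$$
\|g^\ell-g\|_{\Sigma_p}\leq Cm^{-n/2}(1+\|A^n\|)^p .
$$
This is less than $\varepsilon$ for large $n$, because $m>\rho^{2p}$.

Finally, use (ii) to pass to a sublattice $N\Z^d$ of $A^{n+1}\Gamma$, and apply the unitary map
$f\mapsto N^{d/2}f(N\cdot)$. It commutes with $D$ and turns $N\Z^d$-generators into $\Z^d$-generators.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
1. Assertion (a) follows from Theorem \ref{shape} with $p=1$ and a Gaussian $g$, together with
Remark \ref{cont} and Theorem \ref{heis}.

2. For the lower bounds we may assume $\Psi\subset\Sigma_1$. For $\lambda=(\ell,j,k)$ put
$$
U_\ell:=UC_H(\psi^\ell),\qquad s_\ell:=(\Delta_{\psi^\ell}/\widehat\Delta_{\psi^\ell})^{1/2},\qquad
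s_\lambda:=\rho^{-j}s_\ell .
$$
For $\mu\neq\lambda$ define vectors in $\mathbb C^d$ by
$$
X_{\lambda\mu}:=(xe_\lambda,e_\mu),\qquad P_{\lambda\mu}:=(-\ii\nabla e_\lambda,e_\mu),
$$
and let $X_{\lambda\lambda}=P_{\lambda\lambda}=0$. Then $X_{\mu\lambda}=\overline{X_{\lambda\mu}}$ and
$P_{\mu\lambda}=\overline{P_{\lambda\mu}}$. Further, put
$$
\widetilde X_{\lambda\mu}:=s_\ell^{-1}A^jX_{\lambda\mu},\qquad
\widetilde P_{\lambda\mu}:=s_\ell(A^T)^{-j}P_{\lambda\mu},
$$
$$
J_{\lambda\mu}:=2\,\mathrm{Im}\,P_{\lambda\mu}\cdot\overline{X_{\lambda\mu}}
=2\,\mathrm{Im}\,\widetilde P_{\lambda\mu}\cdot\overline{\widetilde X_{\lambda\mu}} .
$$
Note that $J_{\mu\lambda}=-J_{\lambda\mu}$. The components of $\widetilde X_{\lambda\mu}$ and
$\widetilde P_{\lambda\mu}$ have the form $(f_\lambda,e_\mu)$, where $f^\ell$ is a component of
$s_\ell^{-1}(x-c_{\psi^\ell})\psi^\ell$ or of $s_\ell(-\ii\nabla-\omega_{\psi^\ell})\psi^\ell$. For
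$\lambda=(\ell,0,0)$, Parseval's identity gives
\begin{equation}
\label{sums}
\sum_\mu|\widetilde X_{\lambda\mu}|^2=\sum_\mu|\widetilde P_{\lambda\mu}|^2=U_\ell,\qquad
\sum_\mu J_{\lambda\mu}=-\int(x-c_{\psi^\ell})\cdot\nabla|\psi^\ell|^2=d .
\end{equation}
Define $\alpha>0$ by $\rho^\alpha=m$. Then $s_\lambda^\alpha=m^{-j}s_\ell^\alpha$, so the kernels used
below are admissible.

3. We prove (c) and (d). Here $A/\rho$ is orthogonal and $\alpha=d$. For $\gamma>0$ consider
$$
F(\lambda,\mu):=s_\lambda^d\bigl(|\widetilde X_{\lambda\mu}|^2+|\widetilde P_{\lambda\mu}|^2
-\gamma J_{\lambda\mu}\bigr).
$$
By (\ref{sums}), $F_\ell=s_\ell^d(2U_\ell-\gamma d)$. With $s=s_\lambda$, $t=s_\mu$, $X=X_{\lambda\mu}$ and
$P=P_{\lambda\mu}$ we have
$$
F(\lambda,\mu)+F(\mu,\lambda)\geq(s^{d-2}+t^{d-2})|X|^2+(s^{d+2}+t^{d+2})|P|^2-2\gamma|s^d-t^d||X||P| .
$$
This is nonnegative whenever
\begin{equation}
\label{gam}
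(s^{d-2}+t^{d-2})(s^{d+2}+t^{d+2})\geq\gamma^2(s^d-t^d)^2 .
\end{equation}
If (\ref{gam}) holds for all pairs, then Lemma \ref{transport} gives $\max_\ell U_\ell\geq\gamma d/2$.

For $d=2$, (\ref{gam}) holds with $\gamma=\sqrt2$. For $d=1$ it holds with $\gamma=3$ by (\ref{key}). In
case (d) there is one generator, so $s/t$ is an integer power of $2$. If $s\neq t$, then either $u=5/2$ or
$u\geq17/4$ in (\ref{key}). The least value of (\ref{key}) is then $9+1/36$, and we may take
$\gamma=5\sqrt{13}/6$.

4. We prove (b). Now $0<\alpha\leq2$. Let $v\in\mathbb C^d$ be a unit eigenvector of $A^T$ for an
eigenvalue of modulus $\rho$. Then
$|v\cdot\widetilde X_{\lambda\mu}|=s_\lambda^{-1}|v\cdot X_{\lambda\mu}|$, and the same holds for
$\bar v$. Put
$$
E_{\lambda\mu}:=|\widetilde X_{\lambda\mu}|^2+|\widetilde P_{\lambda\mu}|^2-J_{\lambda\mu}\geq0,\qquad
F(\lambda,\mu):=s_\lambda^\alpha\Bigl(E_{\lambda\mu}-\frac12|v\cdot\widetilde X_{\lambda\mu}|^2\Bigr).
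$$
Suppose $s_\mu\leq s_\lambda$. Since $J$ is antisymmetric,
\begin{align*}
s_\lambda^\alpha E_{\lambda\mu}+s_\mu^\alpha E_{\mu\lambda}
&\geq s_\mu^\alpha(E_{\lambda\mu}+E_{\mu\lambda})\geq s_\mu^\alpha|\widetilde X_{\mu\lambda}|^2\\
&\geq s_\mu^{\alpha-2}\max\bigl\{|v\cdot X_{\mu\lambda}|^2,\,|v\cdot X_{\lambda\mu}|^2\bigr\}.
\end{align*}
As $s_\mu^{\alpha-2}\geq s_\lambda^{\alpha-2}$, it follows that $F(\lambda,\mu)+F(\mu,\lambda)\geq0$. By
Lemma \ref{transport} and (\ref{sums}), for some $\ell$
$$
2U_\ell-d\geq\frac12s_\ell^{-2}\|v\cdot(x-c_{\psi^\ell})\psi^\ell\|^2 .
$$
Splitting $v$ into real and imaginary parts, we find a unit vector $u\in\R^d$ such that the number
$z:=s_\ell^{-2}\|u\cdot(x-c_{\psi^\ell})\psi^\ell\|^2$ satisfies $2U_\ell-d\geq z/2$. On the other hand,
Theorem \ref{heis}, applied along an orthonormal basis of $\R^d$ containing $u$, gives
$$
2U_\ell=s_\ell^{-2}\Delta_{\psi^\ell}^2+s_\ell^2\widehat\Delta_{\psi^\ell}^2\geq z+\frac1{4z}+d-1 .
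$$
Use the first estimate if $z\geq2/7$ and the second if $z<2/7$. In both cases $2U_\ell-d\geq1/7$.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{mra}.}
1. Cutting off a Gaussian, choose an even function $G\geq0$ in $C_c^\infty$ with $\|G\|=1$ and
$UC_H(G)<d/2+\varepsilon$. By the Poisson summation formula, the function
$S_\delta(\xi):=\delta^d\sum_kG^2(\delta(\xi+k))$ satisfies $|S_\delta-1|+|\nabla S_\delta|=O(\delta^2)$ as
$\delta\to0$. So $G\,S_\delta(\cdot/\delta)^{-1/2}\to G$ in $\Sigma_1$. Fix $\delta$ so small that
$$
\phi_0(\xi):=\delta^{d/2}G(\delta\xi)S_\delta(\xi)^{-1/2}
$$
has $UC_H(\phi_0)<d/2+\varepsilon$. Note that $\sum_k\phi_0^2(\cdot+k)=1$.

Let $\chi$ be smooth, even, supported in the unit ball and equal to $1$ near the origin, with
$0\leq\chi\leq1$. For $0<\eta<1/2$ put
$$
\phi_1(\xi):=\Bigl(1-\sum_k\chi\Bigl(\frac{\xi-k}\eta\Bigr)\Bigr)\phi_0(\xi)+\chi\Bigl(\frac\xi\eta\Bigr),
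\qquad
\widehat\varphi:=\phi_1\Bigl(\sum_k\phi_1^2(\cdot+k)\Bigr)^{-1/2}.
$$
The last sum is at least $1/2$, because $(1-a)^2+a^2\geq1/2$ and $\phi_0\geq0$. The function $\varphi$ is
real and has orthonormal integer shifts. Moreover, $\widehat\varphi=1$ in a ball $B$ centred at the origin,
and $\widehat\varphi=0$ in $B+k$ for $k\in\Z^d\setminus\{0\}$. The difference $\widehat\varphi-\phi_0$ is
bounded, has gradient $O(1/\eta)$, and is supported in the $\eta$-neighbourhood of a fixed finite set. Hence
$\|\widehat\varphi-\phi_0\|^2_{\Sigma_1}=O(\eta^{d-2})$. Fix $\eta$ so that
$UC_H(\varphi)<d/2+\varepsilon$.

2. For large $M$ the support of $\widehat\varphi(M\cdot)$ lies in $B$. Then
$\widehat\varphi(M\xi)=\widehat\varphi(\xi)\sum_k\widehat\varphi(M(\xi+k))$, that is,
$$
\varphi=M^{-d/2}\sum_{n\in\Z^d}\varphi(n/M)\,\varphi_{1,n},\qquad
\varphi_{1,n}:=M^{d/2}\varphi(M\cdot-n).
$$
Since $\widehat\varphi$ is continuous and $\widehat\varphi(0)=1$, the function $\varphi$ generates an MRA
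$(V_j)$ (see \cite{NPS}).

Let $t$ run over $\{0,\dots,M-1\}^d$. The representation $\widehat f=\sum_ta_t\widehat{\varphi_{1,t}}$ with
$\Z^d$-periodic $a_t$ identifies $V_1$ isometrically with $L_2([0,1]^d;\mathbb C^{M^d})$. Integer shifts
become multiplications by exponentials. The function $\varphi$ corresponds to the unit vector $u(\xi)$ with
entries
$$
u_t(\xi)=M^{-d/2}\sum_k\varphi(k+t/M)\,\e^{-2\pi\ii k\cdot\xi}.
$$
These entries and their gradients are $O(M^{-d/2})$, uniformly in $t$ and $\xi$. We use the standard
Householder completion. If $\mathbf e_t$ are the coordinate vectors and $b_t:=\bar u_t/(1+\bar u_0)$, then a
direct computation shows that $u$ and the vectors $\mathbf e_t-b_t(u+\mathbf e_0)$, $t\neq0$, form an
orthonormal basis of $\mathbb C^{M^d}$. Therefore the integer shifts of the real functions $\psi^t$ given by
$$
\widehat{\psi^t}:=\widehat{\varphi_{1,t}}-b_t\bigl(\widehat\varphi+\widehat{\varphi_{1,0}}\bigr),
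\qquad t\neq0,
$$
form an orthonormal basis of $V_1\ominus V_0$.

3. Since $|b_t|+|\nabla b_t|=O(M^{-d/2})$, the difference $r:=\psi^t-\varphi_{1,t}$ satisfies
$$
\|r\|+\|xr\|\leq CM^{-d/2},\qquad \|\nabla r\|\leq CM^{1-d/2}.
$$
After rescaling we get
$$
\bigl\|M^{-d/2}\psi^t((\cdot+t)/M)-\varphi\bigr\|_{\Sigma_1}
\leq\|r\|+\|(Mx-t)r\|+M^{-1}\|\nabla r\|\leq CM^{1-d/2},
$$
uniformly in $t$. As $d\geq3$, Remark \ref{cont} completes the proof. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{per}.}
By Theorem \ref{brei} it suffices to show that the hypotheses of Lemma \ref{orth} imply
$U\geq1/2+\beta$. Below, $C$ does not depend on $\nu$ or $N$, and $C_\nu$ does not depend on $N$.

1. For $\lambda=(j,k)$ with $j\geq j_0$ put $j(\lambda):=j$, $e_\lambda:=e_{j,k}$, $s_\lambda:=s_j$,
$c_\lambda:=c_j+2^{-j}k$ and $h_\lambda:=h(\cdot-c_\lambda)$. Complete the $e_\lambda$ to an orthonormal
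basis of $L_2(0,1)$ by adding $2^{j_0}$ functions, which we call \texttt{initial}. They need not be smooth.
For non-initial $\lambda$ and any $\mu\neq\lambda$ define
$$
X_{\lambda\mu}:=(h_\lambda e_\lambda,e_\mu),\qquad P_{\lambda\mu}:=(-\ii e_\lambda',e_\mu),\qquad
J_{\lambda\mu}:=2\,\mathrm{Im}\,P_{\lambda\mu}\overline{X_{\lambda\mu}},
$$
$$
E_{\lambda\mu}:=|s_\lambda^{-1}X_{\lambda\mu}+\ii s_\lambda P_{\lambda\mu}|^2
=s_\lambda^{-2}|X_{\lambda\mu}|^2+s_\lambda^2|P_{\lambda\mu}|^2-J_{\lambda\mu}.
$$
Terms with $\mu=\lambda$ are omitted from all sums. Parseval's identity, (\ref{h}) and (\ref{size}) give
\begin{gather}
\sum_\mu|X_{\lambda\mu}|^2\leq Cs_\lambda^2,\qquad \sum_\mu|P_{\lambda\mu}|^2\leq Cs_\lambda^{-2},
\label{XP}\\
\sum_\mu J_{\lambda\mu}=\int h_\lambda'|e_\lambda|^2\geq1-C_\nu s_\lambda^2 . \label{flow}
\end{gather}
If both indices are non-initial, then $P_{\mu\lambda}=\overline{P_{\lambda\mu}}$, while $X$ is only almost
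Hermitian. Use the identity
$$
\sin b+\sin(a-b)-\sin a=4\sin\frac a2\,\sin\frac b2\,\sin\frac{a-b}2
$$
with $a=2\pi\nu(x-c_\lambda)$ and $b=2\pi\nu(x-c_\mu)$. Since $a-b$ is constant and
$e_\lambda\perp e_\mu$, we obtain from (\ref{size})
\begin{equation}
\label{herm}
|X_{\lambda\mu}-\overline{X_{\mu\lambda}}|\leq C_\nu s_\lambda s_\mu .
\end{equation}
The bound $s_j\leq C2^{-j}$ also yields, for sums over non-initial indices,
\begin{equation}
\label{count}
\sum_\lambda s_\lambda^{3/2}<\infty,\qquad \sum_{j(\mu)\geq N}s_\mu^2\leq C2^{-N},\qquad
\sum_{s_\mu\leq s}s_\mu^2\leq\sum_j2^j\min(s,C2^{-j})^2\leq Cs .
\end{equation}

2. Let $\Lambda_N:=\{\lambda:j_0\leq j(\lambda)<N\}$ and $S_N:=\sum_{\lambda\in\Lambda_N}s_\lambda$. By
(\ref{div}), $S_N\to\infty$. We multiply (\ref{flow}) by $s_\lambda$, sum over $\lambda\in\Lambda_N$, and
estimate the terms with $\mu\notin\Lambda_N$.

For initial $\mu$, (\ref{size}) gives $|X_{\lambda\mu}|\leq Cs_\lambda\eta_\nu$, where
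$$
\eta_\nu:=\max_{\mu\ \mathrm{initial}}\ \sup_{c\in\R}\
\bigl\|\min\bigl(1,|2\nu\sin\pi(x-c)|^{-1}\bigr)e_\mu\bigr\| .
$$
By the absolute continuity of the integral, $\eta_\nu\to0$ as $\nu\to\infty$. By (\ref{XP}), the initial
$\mu$ contribute at most $C\eta_\nu S_N$.

For the levels $j(\mu)\geq N$, formulas (\ref{XP}), (\ref{herm}) and (\ref{count}) give
$$
\sum_{\lambda\in\Lambda_N}\sum_{j(\mu)\geq N}s_\lambda^2|P_{\lambda\mu}|^2\leq C2^N,\qquad
\sum_{\lambda\in\Lambda_N}\sum_{j(\mu)\geq N}|X_{\lambda\mu}|^2\leq C_\nu2^{-N}.
$$
By the Cauchy--Schwarz inequality these levels contribute at most $C_\nu$. Therefore
\begin{equation}
\label{low}
\sum_{\{\lambda,\mu\}\subset\Lambda_N}K_{\lambda\mu}\geq(1-C\eta_\nu)S_N-C_\nu,\qquad
K_{\lambda\mu}:=s_\lambda J_{\lambda\mu}+s_\mu J_{\mu\lambda},
\end{equation}
where the sum is over unordered pairs.

3. Fix such a pair, and write $s=s_\lambda\geq t=s_\mu$, $P=P_{\lambda\mu}$, $X=X_{\lambda\mu}$ and
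$Y=\overline{X_{\mu\lambda}}$. Put $Z:=\min(|X|,|Y|)$ and $r_{\lambda\mu}:=2s|P||X-Y|$. Then
$$
K_{\lambda\mu}=2\,\mathrm{Im}\,P(s\bar X-t\bar Y)\leq2(s-t)|P|Z+r_{\lambda\mu}.
$$
If $j(\lambda)=j(\mu)$, this says that $K_{\lambda\mu}\leq r_{\lambda\mu}$. Otherwise we use (\ref{key}):
\begin{align*}
sE_{\lambda\mu}+tE_{\mu\lambda}&\geq(s^{-1}+t^{-1})Z^2+(s^3+t^3)|P|^2-K_{\lambda\mu}\\
&\geq6(s-t)|P|Z-K_{\lambda\mu}\geq2K_{\lambda\mu}-3r_{\lambda\mu}.
\end{align*}
By (\ref{XP}), (\ref{herm}) and (\ref{count}), the errors are summable:
$$
\sum r_{\lambda\mu}\leq C_\nu\sum_\lambda s_\lambda^2\sum_{s_\mu\leq s_\lambda}|P_{\lambda\mu}|s_\mu
\leq C_\nu\sum_\lambda s_\lambda^{3/2}\leq C_\nu .
$$
Combining these estimates with (\ref{low}), we get
$$
2(1-C\eta_\nu)S_N\leq\sum_{\lambda\in\Lambda_N}s_\lambda
\sum_{\mu\in\Lambda_N,\ j(\mu)\neq j(\lambda)}E_{\lambda\mu}+C_\nu .
$$
The inner sum does not exceed the squared distance in (\ref{defect}) with $j=j(\lambda)$. Divide by $S_N$
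and let $N\to\infty$. This gives $2(1-C\eta_\nu)\leq(2U-1)/\beta$. Letting $\nu\to\infty$, we conclude that
$U\geq1/2+\beta$. \hfill$\Box$

\section{Discussion}
\label{disc}

The stability assumption cannot be removed from the negative answer to the question of \cite{PQ}.
Starting from $\{0\}$, attach blocks $B_j$ of $2^j$ consecutive integers, $j=0,1,\dots$, alternately on
the right and on the left. Put $\varphi_0=1$, and let $\widehat{\psi_j}(k)$ be proportional to
$\exp(-2^{-j}(k-k_j)^2)$ on $B_j$ and zero elsewhere, where $k_j$ is a middle point of $B_j$. Each $B_j$ is
a complete residue system modulo $2^j$, so we obtain a semi-orthogonal periodic wavelet basis. The
discarded Gaussian tails are $O(\exp(-c2^j))$ with $c>0$, and hence $UC(\psi_j)\to1/2$ by
Theorem \ref{brei}. Thus asymptotically optimal bases of wavelet spaces exist on the circle, but by
Theorem \ref{per} they always satisfy $\liminf\beta_j=0$.

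On tori of dimension at least three, even orthonormal bases come arbitrarily close to optimality. For a
$\Z^d$-periodic function $f$, let $UC_a(f)$ be given by Definition \ref{uc} with $\e^{2\pi\ii x_a}$ and
$\partial f/\partial x_a$, the integrals being taken over $[0,1]^d$.

\begin{teo}
\label{torus}
Let $d\geq3$ and $\varepsilon>0$. For every large integer $M$ there are $\Z^d$-periodic functions
$\psi^t_j$, $j\geq0$, $t=1,\dots,M^d-1$, such that the constant $1$ and the shifts
$\psi^t_j(\cdot-M^{-j}k)$, $k\in\{0,\dots,M^j-1\}^d$, form an orthonormal basis of $L_2([0,1]^d)$, and
$$
\lim_{j\to\infty}UC_a(\psi^t_j)<\frac12+\varepsilon\qquad\mbox{for all }t\mbox{ and }a=1,\dots,d .
$$
\end{teo}

\noindent\textbf{Proof.}
Put $\psi^t_j:=M^{jd/2}\sum_{n\in\Z^d}\psi^t(M^j(\cdot+n))$ with the wavelets of Theorem \ref{mra}.
Periodization of an MRA wavelet basis of Schwartz functions gives an orthonormal basis of the stated form
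(see \cite{Dau,NPS}). Let $\Delta_a$ and $\widehat\Delta_a$ be the time and frequency deviations of
$\psi^t$ in the $a$-th coordinate. The overlaps of different terms in $\psi^t_j$ decay faster than any
power of $M^{-j}$. So, as in the univariate case \cite{PQRS}, Taylor's formula gives
$M^{2j}\mathrm{var_A}\to\Delta_a^2$ and $M^{-2j}\mathrm{var_F}\to\widehat\Delta_a^2$. Every product
$\Delta_a\widehat\Delta_a$ is at least $1/2$, and their sum is at most $UC_H(\psi^t)<d/2+\varepsilon$.
Hence each of them is less than $1/2+\varepsilon$. \hfill$\Box$

\medskip
The generators in Theorem \ref{shape} are finite linear combinations of rescaled initial wavelets. For
$A=2I$ we may start from tensor products of Daubechies wavelets \cite{Dau}. For $d\geq3$ this yields real,
compactly supported, dyadic orthonormal wavelets with any prescribed smoothness and number of vanishing
moments, all with UC less than $d/2+\varepsilon$. On the line, Theorem \ref{shape} applies to every
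$p<1/2$. So orthonormal wavelets on the line can all be close to Gaussians in $\Sigma_p$ for such $p$,
although Theorem \ref{main} forbids this for $p=1$.

Two questions remain open. First, we do not claim that the constants in Theorem \ref{main}(b)--(d) are
sharp. Part (d) shows that dyadic orthonormal wavelets with one generator cannot approach $3/2$, which
settles this case of the question in \cite{L2}, but the infimum of their UCs is only known to lie between
$5\sqrt{13}/12$ and the value $2.134$ quoted above. Second, the number of generators in our constructions
grows as $\varepsilon\to0$, and we do not know the least number that is needed.

\end{document}
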